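\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ion-trap quantum logic using a static field gradient and a breathing trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangling gates are proposed for which the magnetic field gradient $b$ stays constant and only trap voltages are varied. A suitably breathing trap i) makes a static gradient act on all modes of an ion string exactly like a gradient with any chosen positive time dependence, and ii) amplifies it. The resulting gates are given in closed form for any number of ions and need no driving radiation. In the harmonic approximation they are exact at any temperature. For shallow modulation, the gate time is that of a sideband gate with the Rabi frequency replaced by a fraction of the trap frequency. For deep modulation it scales as $b^{-2/3}$. In an unmodulated trap, by contrast, a two-ion gate is shown to need a time of order $1/b$, whatever the microwave power and whether or not the gradient oscillates.
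\end{abstract}

\maketitle

Quantum information processing with trapped ions no longer depends on laser light for its logic gates. Mintert and Wunderlich showed that a static magnetic field gradient $b$ separates the qubit resonances and couples the qubits to the vibrational motion, so that microwave (mw) radiation can replace laser beams \cite{mw}. The strength of this coupling is measured by an effective Lamb-Dicke parameter $\varepsilon_c\propto b$. It is usually small, and much of the subsequent work has aimed at obtaining a fast gate from it.

Without any drive, the gradient produces an Ising interaction that can be tuned through the trap frequency $\omega$, with a gate time proportional to $b^{-2}$ \cite{ising}. Driving sidebands with peak Rabi frequency $\Omega_R$ gives a gate time $2\pi/(\varepsilon_c\Omega_R)$ \cite{weidt}. The value $2\pi/(\varepsilon_c\omega)$ has been reached with $\Omega_R\approx\omega\approx2\pi\times100$~kHz \cite{nuennerich}, and strong pulses have been proposed to the same end \cite{arrazola}. Alternatively, the bias field may be rotated \cite{pdd}, or the gradient itself may oscillate \cite{ospelkaus,oscillating}. For time-dependent gradients, Orozco-Ruiz and Mintert have recently designed nonperturbative gates that use all modes, with numerically optimized waveforms and durations proportional to $1/b$ \cite{orozco}. A force that already oscillates can also be amplified by modulating the trap at twice a mode frequency \cite{parametric}.

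Two limitations remain for a static gradient. i) A mw drive with $\Omega_R\ll\omega$ exploits only a fraction of order $\Omega_R/\omega$ of the available force. Since the drive does not commute with that force, the gate is also only approximate. ii) In a trap of given stiffness, none of the schemes that leave the trap unchanged improves on the scaling $1/b$.

Here, we show that both limitations can be removed by letting the trap breathe. We first derive an exact equivalence between a static gradient in a breathing trap and a time-dependent gradient in a static trap. It yields (i) a resonant gate without mw radiation, Eq.~(\ref{T1}), and (ii) a gate of duration proportional to $b^{-2/3}$, Eq.~(\ref{T2}). We then prove lower bounds, Eqs.~(\ref{L1}) and (\ref{L2}), which show that these gates outperform whole classes of schemes. Finally, both scalings are obtained for the axial gradient of Ref.~\cite{mw} by varying only the axial trap frequency.

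We consider $N\ge2$ ions of mass $m$ that form a string along $z$, with equilibrium positions $\bar z_j$, in a harmonic pseudopotential with frequencies $\omega_x$, $\omega_y$, $\omega_z$. The gradient is uniform and, for the moment, points along $x$. The forces on the two qubit states differ by $F\propto b$. As in Ref.~\cite{mw}, the potential energy is expanded to second order in the displacements of the ions. The word ``exact'' always refers to this model. Our gates involve no expansion in $\varepsilon_c$ and no rotating wave approximation.

Let the trap frequencies vary in time; symbols without an argument denote their initial values. The Coulomb force is homogeneous of degree $-2$. Therefore the stretched string $z_j=\lambda(t)\bar z_j$ solves the classical equations of motion if
\begin{equation}
\omega_z^2(t)=\omega_z^2/\lambda^3-\ddot\lambda/\lambda .
\label{lam}
\end{equation}
Vibrations along $y$ and $z$ about this solution feel no state-dependent force and stay uncorrelated with the qubits. In a frame rotating with the qubits, the motion along $x$ is governed by
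\begin{equation}
H=\frac{\mathbf p^2}{2m}+\frac m2\,\mathbf x^{T}\Big[\omega_x^2(t)+\frac{C}{\lambda^3}\Big]\mathbf x+\frac F2\sum_j\sigma_jx_j .
\label{H}
\end{equation}
Here $\sigma_j$ is the Pauli $z$ operator of ion $j$, and $mC$ is the Coulomb Hessian of the unstretched string. The eigenvalues of $\omega_x^2+C$ are the squared mode frequencies $\omega_l^2$, and $\zeta_{jl}$ are its orthonormal eigenvectors.

It is useful to apply the scaling transformation known from time-dependent oscillators \cite{scaling},
\begin{equation}
\psi(\mathbf x,t)=\rho^{-N/2}e^{im\dot\rho\,\mathbf x^2/2\hbar\rho}\,\tilde\psi(\mathbf x/\rho,\tau),\quad dt=\rho^2d\tau .
\label{scale}
\end{equation}
If $\psi$ moves in a potential $V(\mathbf x,t)$, then $\tilde\psi(\mathbf u,\tau)$ moves in the potential $\rho^2V(\rho\mathbf u,t)+m\rho^3\ddot\rho\,\mathbf u^2/2$, with unchanged mass. When a string is expanded with a single control, each mode needs its own scale factor \cite{palmero}. The new ingredient is to tie the length of the string to the width of the wave function. For a positive function $f(\tau)$ we choose
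\begin{equation}
\rho=f^{1/3},\quad \lambda=f^{4/9},\quad
\omega_x^2(t)=\omega_x^2/\rho^4-\ddot\rho/\rho .
\label{choice}
\end{equation}
Then $\lambda^3=\rho^4$, and the bracket in Eq.~(\ref{H}) equals $(\omega_x^2+C)/\rho^4-\ddot\rho/\rho$. In the transformed potential the quadratic part is constant, while the force is multiplied by $\rho^3=f$. Thus
\begin{equation}
\tilde H/\hbar=\sum_l\omega_la_l^\dagger a_l+f(\tau)\sum_lG_l\,(a_l+a_l^\dagger),
\label{equiv}
\end{equation}
with $G_l=\sum_jg_{jl}\sigma_j$ and $g_{jl}=\zeta_{jl}F/\sqrt{8\hbar m\omega_l}$.

Equation (\ref{equiv}) describes a {\it static} trap with the {\it time-dependent} gradient $f(\tau)b$, for all modes at once. Nothing restricts $f$ to values below one. With primes denoting $d/d\tau$, the required controls are
\begin{align}
\omega_x^2(t)&=f^{-4/3}\Big[\omega_x^2-\frac{f''}{3f}+\frac{4f'^2}{9f^2}\Big],\nonumber\\
\omega_z^2(t)&=f^{-4/3}\Big[\omega_z^2-\frac{4f''}{9f}+\frac{44f'^2}{81f^2}\Big],
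\label{controls}
\end{align}
and the laboratory time is $t=\int f^{2/3}d\tau$. Two electrostatic quadrupoles suffice, since the $y$ direction can take up what Laplace's equation demands. Every waveform below starts and ends with $f=1$, $f'=0$. At these times the string is at rest and Eq.~(\ref{scale}) is the identity.

The gates now follow the principle of the geometric phase \cite{geometric}. We put $f=1+h$ and use the displaced operators $\tilde a_l=a_l+G_l/\omega_l$, which diagonalize the static problem \cite{mw}. Mode $l$ then contributes
\[
\omega_l\tilde a_l^\dagger\tilde a_l+hG_l(\tilde a_l+\tilde a_l^\dagger)-(1+2h)G_l^2/\omega_l
\]
to $\tilde H/\hbar$. In the interaction picture the Magnus series ends after its second term. Let $\hat h(w)=\int he^{iw\tau}d\tau$. If $\hat h(\omega_l)=0$ for all $l$, the first term vanishes. The propagator is then a free rotation of the modes times $\exp(i\sum_l\varphi_lG_l^2)$, where
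\begin{equation}
\varphi_l=\int\frac{1+2h}{\omega_l}d\tau+\iint_{\tau_2<\tau_1}\!h(\tau_1)h(\tau_2)\sin\omega_l(\tau_1-\tau_2).
\label{phi}
\end{equation}
This holds for every state of motion.

We concentrate on two arbitrary ions $i,j$, the others being stored in field-insensitive states \cite{piltz}. Their gate is $\exp(i\Theta\sigma_i\sigma_j)$, with
\[
\Theta=2\sum_lc_l\varphi_l,\qquad c_l=g_{il}g_{jl}.
\]
It is maximally entangling if $\Theta=\pi/4$ modulo $\pi/2$. Coinciding frequencies are counted once, and their $c_l$ are added. For $h=0$ the angle grows at the static Ising rate $\chi=2\sum_lc_l/\omega_l$.

For the resonant gate we take as bus the mode $k$ with the largest $|c_k|$. We write $\gamma=|c_k|^{1/2}$, so that $\varepsilon_c=2\gamma/\omega_k$, and define
\[
D_0=\frac{2\pi}{\omega_k}+\sum_l\frac{2\pi}{\omega_l+\omega_k}+\sum_{l\ne k}\frac{2\pi}{|\omega_l-\omega_k|}.
\]
We claim that, for any $0<\mu<1$, a waveform with $|h|\le\mu$ gives $|\Theta|=\pi/4$ exactly in a time
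\begin{equation}
T\le\frac{\pi}{\mu\gamma}+6D_0=\frac{2\pi}{\varepsilon_c\,\mu\omega_k}+6D_0 .
\label{T1}
\end{equation}
The product $\mu\omega_k$ has taken the place of the Rabi frequency, and the overhead $6D_0$ does not depend on $b$.

To construct the waveform, let $L=\pi/(\mu\gamma)+4D_0$ and $\nu=\omega_k\pm2\pi/L$. The sign is chosen so that $c_k(\omega_k-\nu)\chi\ge0$. We set
\begin{equation}
h(\tau)=A(\tau)\cos(\nu\tau+\pi/4).
\label{wave}
\end{equation}
The envelope $A$ starts as a rectangle of height $\mu$ and length $L$, centered at $\tau=0$. It is then smoothed by one centered moving average of length $2\pi/w$ for each entry $w$ of the list
\[
\nu,\qquad \omega_l+\nu\ \ (\text{all }l),\qquad |\omega_l-\nu|\ \ (l\neq k).
\]
Such filters are familiar from vibration control, and related ones are used for ion gates \cite{shaping}. The envelope is even and continuously differentiable, has a bounded second derivative, and obeys $0\le A\le\mu$. Its Fourier transform vanishes at $2\pi/L$ and at every listed $w$. Hence $\hat h(\omega_l)=0$ for all $l$, and $\hat h(0)=0$.

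Let $D$ be the total length of the averages. Because $L\ge4D_0$, each $w$ is at least $3/4$ of its value for $\nu=\omega_k$. Thus $D\le4D_0/3\le L/3$. The pulse lasts $L+D$ in the variable $\tau$. Since $f^{2/3}\le1+2h/3$ and $\hat h(0)=0$, it lasts no longer in the laboratory, in agreement with Eq.~(\ref{T1}).

It remains to evaluate $\Theta$. The product $h(\tau_1)h(\tau_2)$ contains a term proportional to $\sin\nu(\tau_1+\tau_2)$. Its contribution to Eq.~(\ref{phi}) is odd under $(\tau_1,\tau_2)\to(-\tau_2,-\tau_1)$ and vanishes. This leaves
\begin{equation}
\Theta=\chi(L+D)+\frac12\sum_lc_l\big[I(\omega_l-\nu)+I(\omega_l+\nu)\big],
\label{Theta}
\end{equation}
where $I(w)=\int_0^\infty R(r)\sin wr\,dr$ and $R$ is the autocorrelation of $A$. As a convolution of centered rectangles, $R$ is nonincreasing in $|r|$. Also $R(0)\le\mu^2L$. Integration by parts therefore gives $|I(w)|\le2\mu^2L/|w|$. All terms of the sum except the resonant one together contribute at most $\gamma^2\mu^2LD/2\pi$ in magnitude.

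For the resonant term put $w=2\pi/L$. The function $R/\mu^2$ is the triangle $\Delta(r)=\max(L-|r|,0)$, averaged over shifts $|y|\le D$. So $I(w)/\mu^2$ is an average of
\[
Y(y)=\frac12\int\Delta(r-y)\sin(w|r|)\,dr .
\]
This function solves $Y''+w^2Y=w\Delta$. It vanishes for $|y|\ge L$, because $\hat\Delta(w)=0$. Consequently
\[
Y(y)=\frac{L-|y|}{w}+\frac{\sin(w|y|)}{w^2}\qquad(|y|\le L).
\]
The sine is nonnegative for $|y|\le D\le L/3$, so $I(w)\ge\mu^2L(L-D)/2\pi$. The part of Eq.~(\ref{Theta}) that is due to the modulation thus has magnitude at least
\[
\frac{\mu^2\gamma^2}{4\pi}L(L-3D)\ge\frac\pi4 ,
\]
and its sign does not oppose that of $\chi$. If $|\chi|(L+D)\ge\pi/4$, waiting alone performs the gate within the stated time. Otherwise we lower the height of $A$, keeping its shape, until $|\Theta|=\pi/4$. The required height is explicit, since the modulated part is quadratic in it. This proves Eq.~(\ref{T1}).

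In addition to shaping the gradient, the breathing trap can amplify it. Assume $\chi\ne0$, and take $\Lambda\ge1$ and a rate $\kappa>0$. Start from $\min\{\Lambda,\max(1,e^{\kappa\tau})\}$ and, for each mode, average over the preceding interval of length $2\pi/\omega_l$. The result is a ramp of $f$ from $1$ to $\Lambda$. We hold $f=\Lambda$ for an interval $\tau_h$ and return along the mirror image of the ramp.

On each ramp separately, $\int f'e^{i\omega_l\tau}d\tau=0$. Hence $\hat h(\omega_l)=0$. Integration by parts turns Eq.~(\ref{phi}) into
\[
\omega_l\varphi_l=\int f^2d\tau-\iint_{\tau_2<\tau_1}\!h(\tau_1)f'(\tau_2)\cos\omega_l(\tau_1-\tau_2).
\]
A completed ramp contributes nothing to the integral over $\tau_2$, so the last term does not depend on $\tau_h$. Therefore $\Theta=\Theta_0+\chi\Lambda^2\tau_h$, and some $\tau_h<\pi/(2|\chi|\Lambda^2)$ gives a maximally entangling gate.

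Let $D_1=\sum_l2\pi/\omega_l$. The rising ramp lies below the unaveraged function and takes the laboratory time $\int f^{2/3}d\tau\le\Lambda^{2/3}(3/2\kappa+D_1)$. With $\tau_0=3/\kappa+2D_1$, the whole gate takes at most $\Lambda^{2/3}\tau_0+\pi/(2|\chi|\Lambda^{4/3})$. Choosing $\Lambda^2=\pi/(|\chi|\tau_0)$ yields
\begin{equation}
T\le\frac32\Big(\frac{\pi\tau_0^2}{|\chi|}\Big)^{1/3}\propto b^{-2/3}.
\label{T2}
\end{equation}
(If this $\Lambda$ is below one, waiting alone satisfies the bound.)

This speed does not come from controls that grow as $b\to0$. Averaging preserves the inequality $0\le f'\le\kappa f$ on the rising ramp. Let $d$ be the longest average and $f_1$ the ramp without it. Then
\[
f''(\tau)=\frac{f_1'(\tau)-f_1'(\tau-d)}{d},\qquad f\ge f_1\frac{1-e^{-\kappa d}}{\kappa d},
\]
so that $|f''|\le\kappa^2f/(1-e^{-\kappa d})$. We fix $\kappa$ such that $\kappa^2/(1-e^{-\kappa d})<9\omega_z^2/4$. Since $\omega_x>\omega_z$, both brackets in Eq.~(\ref{controls}) are then positive and bounded, uniformly in $\Lambda$. The trap remains confining throughout.

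We now show what can be achieved if the trap is left unchanged and two qubits, labeled 1 and 2, couple to the gradient. Two bounds hold for a gate that is equivalent to the above up to single-qubit rotations. i) For a static gradient and arbitrary mw amplitudes, phases and detunings, with Rabi frequencies at most $\Omega_R$,
\begin{equation}
|\chi|T+\Omega_R^2T^2\sum_l|c_l|/\omega_l^2\ge\pi/4 .
\label{L1}
\end{equation}
ii) For unlimited mw power and any time-dependent gradient of magnitude at most $b$,
\begin{equation}
T^2\sum_l|c_l|\ge\pi/4 .
\label{L2}
\end{equation}
Both hold for any state of motion that is initially uncorrelated with the qubits.

The proof is a commutator argument in the spirit of Lieb and Robinson \cite{lr}. Set $\hbar=1$ and suppose that $H=H_1(t)+H_2(t)+H_{12}$. Here $H_n$ acts on qubit $n$ and the motion, and $\|[H_1(t),H_2(t')]\|\le\Gamma$ for all $t,t'$. Let $U_n$ be generated by $H_n$ alone. The product $W=U_2U_1$ is generated by $H_2+U_2H_1U_2^\dagger$. Duhamel's formula gives $\|[U_2(t),H_1(t)]\|\le\Gamma t$, so this generator differs from $H$ by at most $\|H_{12}\|+\Gamma t$. The angle between a state evolved with $H$ and the same state evolved with $W$ is then at most \cite{angle}
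\[
\vartheta=\|H_{12}\|T+\Gamma T^2/2 .
\]
Mixed states are covered by purification, and the Bures angle does not grow under a partial trace. Under $W$, the final state of qubit 1 does not depend on the initial state of qubit 2. Under the gate, a suitable input for qubit 1 is mapped to one of two orthogonal states, depending on qubit 2. The triangle inequality gives $2\vartheta\ge\pi/2$.

For i), we use the displaced operators and the interaction picture of the modes. Then $H_{12}=-\chi\sigma_1\sigma_2$ and, as in Ref.~\cite{mw},
\[
H_n=\tfrac12\Omega_n(t)\,\sigma_+^{(n)}e^{X_n(t)}+\text{h.c.},
\]
where $|\Omega_n|\le\Omega_R$ and $X_n=\sum_l(2g_{nl}/\omega_l)(\tilde a_l^\dagger e^{i\omega_lt}-\text{h.c.})$. The commutator $[X_1(t),X_2(t')]$ is a number of magnitude at most $8\sum_l|c_l|/\omega_l^2$. This also bounds the commutators of $e^{\pm X_1}$ with $e^{\pm X_2}$. The four terms of $[H_1,H_2]$ map mutually orthogonal qubit states to mutually orthogonal ones. Hence $\Gamma=2\Omega_R^2\sum_l|c_l|/\omega_l^2$, which gives Eq.~(\ref{L1}).

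For ii), we use the undisplaced operators and $H_{12}=0$. Now $H_n$ consists of an arbitrary drive of qubit $n$ and the term $f(t)\sigma_n\sum_lg_{nl}(a_le^{-i\omega_lt}+\text{h.c.})$ with $|f|\le1$. Only the latter terms fail to commute, and $\Gamma=2\sum_l|c_l|$. This gives Eq.~(\ref{L2}). If the gate may err by a small angle, that angle is subtracted from $\pi/4$. At fixed temperature this covers the difference of order $\varepsilon_c$ between displaced and undisplaced states.

For two ions with nearly equal mode frequencies and a weak gradient, the resonant gate violates Eq.~(\ref{L1}) once $\mu\omega_k>2\sqrt{2\pi}\,\Omega_R\approx5\,\Omega_R$. It is then faster than every mw sequence of that strength. For sufficiently weak gradients, the amplified gate violates Eq.~(\ref{L2}) by an arbitrarily large factor.

So far the gradient was transverse. An axial gradient has the merit that it also separates the qubit resonances \cite{mw}. Equation (\ref{equiv}) carries over to this case, up to known $z$ rotations of the qubits, if the axial potential satisfies
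\begin{align*}
\partial_zV(\lambda\bar z_j)&=m\bar z_j(\omega_z^2/\lambda^2-\ddot\lambda),\\
\partial_z^2V(\lambda\bar z_j)&=m(\omega_z^2/\rho^4-\ddot\rho/\rho),
\end{align*}
with $\rho$ and $\lambda$ from Eq.~(\ref{choice}). The first condition produces the stretched string and the second the required Hessian. By Hermite interpolation, a polynomial of degree at most $2N$ meets both.

If explicit waveforms are not required, varying $\omega_z(t)$ alone is enough. Let $\omega_l$ now be the distinct axial frequencies, with $\omega_1=\omega_z$. We assume that none of them is twice another. This holds for $N=2$ and $3$, where $\omega_l^2/\omega_z^2$ takes values among $1$, $3$ and $29/5$ \cite{james}. We define $\omega_z(t)$ by Eq.~(\ref{lam}) and apply Eq.~(\ref{scale}) with $\rho=\lambda$. A mode coordinate then obeys
\begin{equation}
u_l''+\lambda\omega_l^2u_l=-\lambda^3\frac{F}{2m}\sum_j\zeta_{jl}\sigma_j .
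\label{axial}
\end{equation}

On a fixed interval of $\tau$, consider $\lambda=1+\delta\,k_0+\sum_nv_nk_n$. Here $k_0$ is a smooth step from 0 to 1, and the smooth functions $k_n$ vanish near both ends. The motion is linear. Thus the displaced annihilation operator of the final trap is a multiple of $\tilde a_l$ plus $\beta_l\tilde a_l^\dagger+\alpha_lG_l$. The squeezing $\beta_l$ and the displacement $\alpha_l$ are smooth in $(\delta,v)$, vanish at the origin, and do not depend on $b$.

To first order in $k=\lambda-1$, the relative deviation $q$ of $u_l$ from its static value obeys $q''+\omega_l^2q=2\omega_l^2k$. A free oscillation obeys $u_l''+\omega_l^2u_l=-\omega_l^2ku_l$. At the origin, therefore,
\[
\partial\alpha_l/\partial v_n\propto\hat k_n(\omega_l),\qquad
\partial\beta_l/\partial v_n\propto\hat k_n(2\omega_l),
\]
with nonzero factors. Sines and cosines of distinct positive frequencies are linearly independent. So four functions $k_n$ per mode can be chosen that make the real Jacobian invertible. By the implicit function theorem, for small $\delta$ we can make all $\beta_l$ vanish and give the $\alpha_l$ any small values. Such a block rotates each mode, displaces it by $\alpha_lG_l$, and adds a phase proportional to $G_l^2$.

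For a gate with shallow modulation, take $\delta=0$ and $\alpha_1=\alpha$, with all other $\alpha_l=0$. Repeat the block $K$ times, with pauses such that each cycle rotates mode 1 by $2\pi/K$ modulo $2\pi$. The displacements form a regular $K$-gon, which closes, and
\[
\Theta=\pm c_1|\alpha|^2K\cot(\pi/K)+O(Kb^2).
\]
For fixed $\alpha$ and small $b$, some $K=O(1/b)$ gives $|\Theta|>\pi/4$. Now reduce $\alpha$ to zero, adjusting the pauses continuously. At the end $\Theta=O(b)$, so $|\Theta|=\pi/4$ is met on the way. Thus $T=O(1/b)$, with a modulation depth as small as desired.

For a gate with deep modulation, take a fixed small $\delta>0$ and all $\alpha_l=0$. This block lowers the axial frequency by the factor $(1+\delta)^{3/2}$. The ratios $\omega_l/\omega_z$ are unchanged, so the same block, stretched in time, can be repeated. The durations form a geometric series. A frequency $\omega$ is therefore reached in a time $O(1/\omega)$, and the reversed sequence restores the trap.

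At frequency $\omega$ the Ising rate is $\chi\omega_z^2/\omega^2$. It is positive, because $\chi$ is proportional to an element of the inverse of the axial Hessian, a positive definite matrix with negative off-diagonal elements. Holding the trap there for at most $\pi\omega^2/(2\chi\omega_z^2)$ completes the gate. Taking $\omega$ within one step of $(\chi\omega_z^2)^{1/3}$ gives $T=O(b^{-2/3})$. In these two axial constructions the constants depend on $N$, and we have not evaluated them.

To be specific, Table~\ref{table} evaluates the formulas for two $^{171}$Yb$^+$ ions in a transverse gradient. At 100~T/m the resonant gate takes at most 0.81~ms, while $\omega_x(t)/2\pi$ swings between about 1.7 and 2.4~MHz. With $\Omega_R=2\pi\times50$~kHz, the usual sideband gate takes 7.5~ms, and no mw sequence can take less than 1.7~ms. At each listed gradient, the amplified gate is faster than the resonant gate driven by an oscillating gradient of amplitude $b$. At 1~T/m it also beats the absolute bound (\ref{L2}).

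\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
$b$ (T/m) & 1 & 10 & 100\\
\hline
Any mw sequence, Eq.~(\ref{L1}) & $\ge172$ & $\ge17.2$ & $\ge1.70$\\
Resonant gate, Eq.~(\ref{T1}) & $\le79$ & $\le7.9$ & $\le0.81$\\
\hline
Oscillating gradient, $\pi/\gamma$ & 23.5 & 2.35 & 0.235\\
Any fixed-trap gate, Eq.~(\ref{L2}) & $\ge4.9$ & $\ge0.49$ & $\ge0.049$\\
Amplified gate, Eq.~(\ref{T2}) & $\le3.9$ & $\le0.84$ & $\le0.18$\\
Softening factor $\Lambda^{2/3}$ & 975 & 210 & 45\\
\end{tabular}
\end{ruledtabular}
\caption{Gate times in ms for two $^{171}$Yb$^+$ ions with $F=\mu_Bb$, $\omega_x/2\pi=2$~MHz and $\omega_z/2\pi=1.2$~MHz, for $\Omega_R/2\pi=50$~kHz, $\mu=0.3$ and $\kappa=\omega_z$. The last row gives the factor by which $\omega_x$ and $\omega_z$ are lowered during the amplified gate.}
\label{table}
\end{table}

Several effects lie outside the model: anharmonicity \cite{nagies}, micromotion, heating and magnetic field noise. The modulation frequency must avoid the parametric resonances of the uncoupled directions. A static stray force along $x$ enters Eq.~(\ref{equiv}) like the gradient, so its trajectory closes too, and it leaves only $z$ rotations. The intermediate excursion can be large, however. At 100~T/m the state-dependent displacement $F/m\omega_k^2$ is only 0.03~nm, so the string must be well aligned with the modulated quadrupoles. A transverse gradient does not separate the qubit resonances, and addressing then needs an axial component between the gates.

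The amplified gate draws its speed from a soft trap, and a permanently soft trap would have the same Ising rate. What the scheme adds is the exact passage from and to the stiff trap in which the ions are cooled and stored, for all modes at once. The large softening factors in Table~\ref{table} will make heating important, so Eq.~(\ref{T2}) is mainly a statement about scaling. We do not claim that $b^{-2/3}$ is optimal among modulated traps, where repeated squeezing \cite{parametric} is a further resource.

In conclusion, a breathing trap turns a static magnetic field gradient into one that can be shaped and amplified by voltages alone. It provides exact entangling gates in ion strings of any length, whose speed is independent of the mw power and, for weak gradients, exceeds the limit that holds in an unmodulated trap.

\end{document}
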